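# Lifetime of the mean-energy equilibrium of Bose gases in shaken optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that an isolated, weakly interacting Bose gas in a shaken lattice conserves its mean energy, and hence possesses a Bose-Einstein distribution of Floquet-state occupation numbers. For spins and fermions such a conservation law holds, from every initial state, for times exponentially long in the driving frequency $\omega$. We show that for bosons the corresponding time is a power of $\omega$. For every initial state of the shaken Bose-Hubbard model with a bounded $p$th occupation moment, $p\ge3$, we prove that the mean energy per site is conserved for algebraically long times, uniformly in the lattice size. The proposed distribution, including its condensate peak, then persists up to corrections which vanish with the interaction strength. Conversely, in $d\ge2$ dimensions we construct nearest-neighbor lattices with bounded couplings, and Fock states with a bounded $p$th moment and almost minimal mean energy, which absorb a finite energy per site within a time $\omega^{O(p)}$. Thus, the exponential prethermalization theorem does not extend to bosons.

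## 1. Introduction

Periodic shaking has become a standard means of controlling ultracold atoms in optical lattices. It allows one to suppress tunneling and to reverse its sign (Lignier et al., 2007), and to cross the superfluid-to-Mott insulator transition (Eckardt et al., 2005; Zenesini et al., 2009). Such experiments presuppose that the driven gas behaves like an equilibrium system. Arimondo et al. (2012) formulated this idea quantitatively. They postulated that an isolated gas conserves the sum of the mean energies of its occupied Floquet states. From this constraint they deduced a Bose-Einstein distribution, and condensation into the Floquet state of lowest mean energy. They left the justification of the constraint open.

It has since become clear that such a constraint can hold only for a limited time. Generic interacting systems are expected to heat up eventually (D'Alessio and Rigol, 2014; Lazarides et al., 2014), and kinetic theory attributes the heating to photon-assisted collisions (Choudhury and Mueller, 2014; Genske and Rosch, 2015). The strongest general results are the prethermalization theorems of Mori et al. (2016) and Abanin et al. (2017). In the form due to Mori et al., for few-body lattice Hamiltonians with a bounded energy per site, the time-averaged energy density changes at stroboscopic times $t$ by at most

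$$C/\omega+C\,t\,e^{-c\omega}. \tag{1}$$

This holds for **every** initial state and lattice size, with constants depending only on the bounds for the couplings.

Bosons are excluded from these theorems, because a site holding about $\omega/U$ atoms can absorb a quantum of the drive in a single hop. Nonetheless, exponentially slow heating has been observed in a Bose-Hubbard system (Rubio-Abadal et al., 2020). It has been explained by the small thermal weight of such sites (Dalla Torre and Dentelski, 2021; Ho et al., 2023), and Abanin et al. (2015) have indicated a stretched-exponential linear-response bound at high temperature. The Floquet-Magnus expansion has also been extended to unbounded Hamiltonians (Burgarth et al., 2026). To our knowledge it has remained open whether, and for how long, a large Bose gas conserves its mean energy from a general initial state.

Here we answer this question up to the value of an exponent. The constraint is valid for a time which grows like a power of $\omega$, and in the class of lattices to which (1) refers no faster growth is possible. The latter statement is our main result. It holds even if heavily occupied sites are so rare that they hardly contribute to any prescribed moment of the occupation numbers, because these sites can act as a catalyst.

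In Sec. 2 we introduce the model and state the results. In Sec. 3 we prove the conservation law and apply it to the Bose-Einstein distribution. Sec. 4 describes a lattice which heats rapidly, and Sec. 5 contains the analysis of its dynamics. We conclude in Sec. 6.

## 2. The shaken Bose-Hubbard model and its mean energy

We set $\hbar=1$ and consider a periodic $d$-dimensional lattice $\Lambda$ with $|\Lambda|$ sites, shaken along the first axis with scaled amplitude $K_0$. After the usual gauge transformation, which turns the inertial force into a hopping phase, the Hamiltonian reads

$$H(t)=\sum_x\Big[\frac U2n_x(n_x-1)+\epsilon_xn_x\Big]-\sum_x\sum_{a=1}^dJ_{x,a}\Big(e^{iK_0\delta_{a1}\sin\omega t}\,b^\dagger_{x+e_a}b_x+{\rm h.c.}\Big). \tag{2}$$

As in the theorems behind (1), the couplings may vary in space. They are real and obey

$$|J_{x,a}|\le J,\qquad|\epsilon_x|\le U, \tag{3}$$

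with $J,U>0$ independent of $\omega$. Open boundaries correspond to vanishing couplings. No cutoff is imposed on the occupation numbers.

The time average $H_{\rm eff}$ of (2) has the hopping elements along the first axis multiplied by the Bessel function ${\rm J}_0(K_0)$. For a homogeneous lattice, with $J_{x,a}=J$ and $\epsilon_x=0$, the single-particle Floquet states are plane waves, and

$$H_{\rm eff}=\sum_k\overline E(k)\,n_k+\frac U2\sum_xn_x(n_x-1),\qquad\overline E(k)=-2J\Big[{\rm J}_0(K_0)\cos k_1+\sum_{a\ge2}\cos k_a\Big]. \tag{4}$$

Here $\overline E(k)$ is the mean energy used by Arimondo et al. (2012). The many-body form of their constraint therefore is the conservation of

$$e(t)=\langle H_{\rm eff}\rangle_t/|\Lambda| .$$

We characterize an initial state, pure or mixed, only by its spatially averaged moment

$$m_p=\frac1{|\Lambda|}\sum_x\big\langle(1+n_x)^p\big\rangle_0 .$$

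A Mott state at unit filling has $m_p=2^p$.

**Theorem 1.** *Let $p\ge3$ be an integer and $\tau=1+t$. For every lattice obeying (3), every initial state, and $\tau^d\le\omega$,*

$$|e(t)-e(0)|\le C\,m_p\Big(\frac{\tau^d}{\omega}+\frac{\tau^{d(p-1)+1}}{\omega^{p-2}}\Big), \tag{5}$$

*where $C$ depends only on $d$, $p$, and an upper bound for $J$ and $U$.*

Thus, the mean energy is conserved for $t\ll\omega^{\zeta_p}$, where

$$\zeta_p=\frac{p-2}{d(p-1)+1}$$

increases from $1/(2d+1)$ to $1/d$ with $p$.

**Theorem 2.** *Let $d\ge2$, let $J,U>0$ be arbitrary, and assume ${\rm J}_0(K_0)\,{\rm J}_0(2K_0)\,{\rm J}_1(K_0)\neq0$. There are $e_*=e_*(J,U)>0$ and an absolute constant $C_*$ with the following property. For every integer $p\ge3$ and all sufficiently large $\omega$, there are arbitrarily large lattices obeying (3), and Fock states on them, such that*

1. *$m_p\le2^p$;*
2. *$e(0)$ exceeds the ground-state energy per site of $H_{\rm eff}$, at the same particle number, by $O(\omega^{-p})$;*
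3. *$e(t_*)-e(0)\ge e_*$ at a stroboscopic time $t_*\le\omega^{C_*p}$.*

Let $t_{\rm heat}$ be the infimum of the times at which $|e(t)-e(0)|\ge e_*$, taken over all lattices (3) and all states with $m_p\le2^p$. The two theorems give

$$c\,\omega^{\zeta_p}\le t_{\rm heat}\le\omega^{C_*p}. \tag{6}$$

For hard-core bosons on the same lattices, (1) gives $t_{\rm heat}\ge e^{c\omega}$ instead.

## 3. Conservation of the mean energy

All operators in this section conserve the particle number $N$. We may therefore work in the finite-dimensional sectors of fixed $N$ and sum over them afterwards. We write $q_x=1+n_x$, and use the fact that a Hermitian matrix is bounded, in the operator sense, by the diagonal matrix of its absolute row sums.

### 3.1. Growth of the occupation moments

We first show that for integers $1\le r\le p$ and $0\le t'\le t$,

$$\sum_x\langle q_x^r\rangle_{t'}\le C\,m_p\,|\Lambda|\,\tau^{d(r-1)}. \tag{7}$$

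The argument is a variant of known particle-propagation bounds (Schuch et al., 2011; Faupin et al., 2022; Kuwahara et al., 2024). With $|x-y|$ denoting the graph distance, put

$$v_{xy}=e^{-|x-y|/\tau},\qquad Q_x=\sum_yv_{xy}q_y .$$

A hop across the bond $(y,y')$ changes $Q_x$ by at most $2v_{xy}/\tau\le2Q_x$. It therefore changes $Q_x^r$ by at most $Cv_{xy}Q_x^{r-1}/\tau$. Its matrix element is at most $J(q_y+q_{y'})$. Summing over bonds gives

$$\pm i[H(t'),Q_x^r]\le\frac C\tau\,Q_x^r ,$$

and Gronwall's inequality yields $\langle Q_x^r\rangle_{t'}\le C\langle Q_x^r\rangle_0$.

Let $v=\sum_yv_{xy}\le C\tau^d$. Jensen's inequality gives $\sum_x\langle Q_x^r\rangle_0\le v^rm_p|\Lambda|$. On the other hand,

$$\sum_xQ_x^r\ge\sum_{x,y}v_{xy}^rq_y^r\ge c\,v\sum_yq_y^r ,$$

because both $v$ and $\sum_xv_{xy}^r$ are comparable to the product, over the $d$ directions, of the smaller of $\tau$ and the side length. This proves (7).

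### 3.2. An approximate invariant

Next we use the high-frequency expansion (see, e.g., Eckardt and Anisimovas, 2015) as a formal series. With $\varphi=\omega t$, we seek a periodic anti-Hermitian $G=\sum_{l\ge1}\omega^{-l}G_l(\varphi)$ and a time-independent $D=\sum_{l\ge0}\omega^{-l}D_l$ such that

$$e^G(H-i\omega\partial_\varphi)e^{-G}=D-i\omega\partial_\varphi .$$

At order $\omega^{-l}$ this equation equates $D_l$ to $i\partial_\varphi G_{l+1}$ plus terms built from $H$ and $G_1,\dots,G_l$. It is solved by taking for $D_l$ the average of those terms, and obtaining $G_{l+1}$ by integration. In particular, $D_0=H_{\rm eff}$.

The series $e^{-G}De^G=\sum_l\omega^{-l}I_l(\varphi)$ commutes with $H-i\omega\partial_\varphi$. Consequently,

$$I_0=H_{\rm eff},\qquad\partial_\varphi I_l+i[H,I_{l-1}]=0\quad(l\ge1). \tag{8}$$

By induction, $I_l$ is a finite combination, with bounded periodic coefficients, of nested commutators with $l+1$ entries. Each entry is either the interaction or a one-body part of $H$.

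Assign the degree $r$ to a monomial with $r$ creation and $r$ annihilation operators. The commutator of monomials of degrees $r$ and $r'$ has degree at most $r+r'-1$. A nested commutator whose entries all equal the interaction vanishes. Hence, for $l\ge1$, the operator $I_l$ has degree at most $l+1$, and $[H,I_l]$ has degree at most $l+2$. Both are sums of finite-range monomials whose coefficients have a bounded sum per site. Their row sums give

$$\pm I_l\le C\sum_xq_x^{l+1},\qquad\pm i[H,I_l]\le C\sum_xq_x^{l+2}. \tag{9}$$

Now put $I=\sum_{l=0}^{p-2}\omega^{-l}I_l$. By (8),

$$\frac{d}{dt}\langle I\rangle_t=\omega^{-(p-2)}\big\langle i[H,I_{p-2}]\big\rangle_t .$$

Integrating, and inserting (7) and (9), we find

$$|e(t)-e(0)|\le Cm_p\bigg[\sum_{l=1}^{p-2}\Big(\frac{\tau^d}\omega\Big)^l+\frac{t\,\tau^{d(p-1)}}{\omega^{p-2}}\bigg].$$

This proves Theorem 1.

### 3.3. Persistence of Floquet condensates

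Consider the homogeneous lattice (4). Let the initial state be the ideal-gas ensemble $\rho_0\propto\exp[-\sum_k(\gamma\overline E(k)+\alpha)n_k]$ with $\gamma>0$. Its occupation numbers

$$f_k=\frac1{\exp(\gamma\overline E(k)+\alpha)-1} \tag{10}$$

are those proposed by Arimondo et al. (2012). We fix the density $\bar n$, but allow the lowest mode to be macroscopically occupied. Each $n_x$ is geometrically distributed, so that $m_p\le p!\,(1+\bar n)^p$ and $\langle n_x(n_x-1)\rangle_0=2\bar n^2$.

The evolution conserves $N$ and the von Neumann entropy, and the interaction energy is nonnegative. Therefore the relative entropy per site obeys

$$s(t)\equiv\frac{S(\rho_t\Vert\rho_0)}{|\Lambda|}=\frac\gamma{|\Lambda|}\sum_k\overline E(k)\big(\langle n_k\rangle_t-f_k\big)\le\gamma\big(U\bar n^2+|e(t)-e(0)|\big). \tag{11}$$

For given mean occupations, the entropy is maximized by independent geometric distributions. This implies

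$$|\Lambda|\,s(t)\ge\sum_k\int_{f_k}^{\langle n_k\rangle_t}\frac{\langle n_k\rangle_t-y}{y(1+y)}\,dy .$$

All these integrals are nonnegative. If $f_k\le F$ and $\Delta_k=|\langle n_k\rangle_t-f_k|$, the $k$th one is at least $\min(\Delta_k,\Delta_k^2)/C_F$, with $C_F=2(F+2)^2$. The Cauchy-Schwarz inequality then gives

$$\frac1{|\Lambda|}\sum_{k:\,f_k\le F}\big|\langle n_k\rangle_t-f_k\big|\le C_Fs(t)+\sqrt{C_Fs(t)} . \tag{12}$$

The remaining modes form a neighborhood of the minimum of $\overline E(k)$ and contain the condensate. By number conservation, their total population per site changes by no more than the right-hand side of (12).

Since $p$ is arbitrary, the distribution (10) and its condensate peak thus persist up to $O(\sqrt U)+o(1)$ for $t\le\omega^{\zeta}$, with any $\zeta<1/d$, uniformly in $|\Lambda|$. This statement refers to a finite momentum resolution, as in time-of-flight imaging, and not to long-range order.

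## 4. The counterexample: A bosonic frequency divider

The mechanism behind Theorem 2 is as follows. One atom descends a circular staircase of $M$ heavily occupied sites. On each step it gives the energy $\eta=\omega/M$ to an atom of a cold reservoir. On the last step it also absorbs one quantum of the drive and returns to the top. The staircase is then restored, so that it can serve a reservoir far larger than itself.

Engineering a prescribed process into a static Bose-Hubbard graph is familiar from Childs et al. (2013). Kuwahara et al. (2024) have used large occupations to accelerate information transport. For the reservoir we borrow the perfect-transfer chain of Christandl et al. (2004).

### 4.1. Energy scales

We shall need dimers, consisting of two sites $u$ and $w$ joined by a hopping element $\eta/2$. Their Hamiltonian is denoted by $h$. The one-particle eigenstates are created by

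$$A^\dagger=\frac{b_w^\dagger+b_u^\dagger}{\sqrt2},\qquad B^\dagger=\frac{b_w^\dagger-b_u^\dagger}{\sqrt2},$$

with energies $E_A=-\eta/2$ and $E_B=\eta/2$. The two-particle levels are $U$ and $E_\pm=\frac12\big(U\pm\sqrt{U^2+4\eta^2}\big)$.

Choose $0<\eta_0<\min(J,U)$ such that, for $\eta=\eta_0$, none of the numbers

$$U,\quad2U,\quad3U,\quad E_\pm,\quad E_\pm+U,\quad E_\pm+2U \tag{13}$$

is a multiple of $\eta$. This excludes only countably many values, since the ratio of each of these numbers to $\eta$ is a nonconstant analytic function of $\eta$. Put

$$M=\lceil\omega/\eta_0\rceil,\qquad\eta=\omega/M,\qquad\lambda=UM^4,\qquad L=M^{4p+1}.$$

Then $\eta\to\eta_0$ for $\omega\to\infty$, so the numbers (13) keep a fixed distance from $\eta\mathbb Z$.

### 4.2. Layout

One cell occupies the rectangle $1-L\le x_1\le M+1$, $-2\le x_2\le3$, which has $6(L+M+1)$ sites. Larger lattices, in any dimension $d\ge2$, are filled with uncoupled copies. All couplings not listed below vanish.

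```
                  u       u                x2 =  3
                  ‖       ‖
  ... s - s - s - w - w - w - w - w        x2 =  2
                      ‖       ‖   ‖
                  z - u - z - u   u        x2 =  1
                  |           |   |
                  u - z - u - z   u        x2 =  0
                  ‖       ‖       ‖
  ... d - d - d - w - w - w - w - w        x2 = -1
                      ‖       ‖
                      u       u            x2 = -2
```

*Fig. 1. One cell, drawn for $M=4$. Double lines mark dimers, s the source, and d the drain. The lattice is shaken horizontally.*

*The ring* is the boundary of $[1,M]\times\{0,1\}$. Its sites with even $x_1+x_2$ form the staircase $z_1,\dots,z_M$, numbered clockwise from $z_1=(1,1)$, with indices taken modulo $M$. Between $z_j$ and $z_{j+1}$ lies one site $u_j$.

*The bus* is a chain of $M'=2M+2$ vertical dimers. Their $w$-sites are $(x_1,2)$ and $(x_1,-1)$, with $1\le x_1\le M+1$. The partner of a $w$-site is its inner vertical neighbor if that is one of the $u_j$, or if $x_1=M+1$. Otherwise it is the outer vertical neighbor. The dimer containing $u_j$ is called dimer $j$. Bus bonds join horizontally adjacent $w$-sites, and also the two $u$-sites with $x_1=M+1$.

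*The source and the drain* are wires of $L$ sites each, with $x_1\le0$, in the rows $x_2=2$ and $x_2=-1$. They are linked to the two ends of the bus.

### 4.3. Couplings and initial state

The Hamiltonian has the form

$$H(t)=H_0+\delta V_1(t)+\delta^2V_2(t), \tag{14}$$

where $\delta$ will be a negative power of $L$.

The operator $H_0$ contains the interaction, the dimer bonds, the potential $-\eta/2$ on the source, and the potential $\eta/2$ on the drain. It also contains potentials $\epsilon_j$ on the sites $z_j$. These, and integers $\nu_j$, are chosen such that

$$\lambda_j\equiv U\nu_j+\epsilon_j=\lambda-j\eta,\qquad|\epsilon_j|\le U/2\qquad(1\le j\le M). \tag{15}$$

Thus $\lambda_j$ is the energy needed to add an atom to $\nu_j$ atoms on $z_j$. Since the dimers are vertical, $H_0$ is time-independent.

The operator $V_1$ contains the ring bonds. Their hopping elements are

$$a_j=\sqrt\lambda\,\xi_j/F_j\quad\text{on }(z_j,u_j),\qquad a_j'=\sqrt\lambda\quad\text{on }(u_j,z_{j+1}).$$

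The parameters $\xi_j\in[\frac12,2]$ will be fixed later. We set $F_j={\rm J}_0(2K_0)$ if the step $z_j\to z_{j+1}$ is straight, $F_j={\rm J}_0(K_0)$ for the corner step on the right, and $F_M={\rm J}_1(K_0)$ for the corner step on the left.

The operator $V_2$ contains three kinds of terms:

- Bus bonds with hopping element $2M^4$.
- Potentials on the $z_j$ and on the dimers, and corrections of the dimer bonds. These allow us to shift the levels $A$ and $B$ of each dimer independently.
- Wire bonds, proportional to a further parameter $\kappa\le1$. Label the source, the bus as a whole, and the drain consecutively by $r=-L,\dots,L$, the bus being $r=0$. The bond $(r,r+1)$ has the hopping element $\kappa t_r$, where

$$t_r=\tfrac12\sqrt{(L-r)(L+r+1)} . \tag{16}$$

The two links to the bus carry an additional factor $2\sqrt{M'}$. For the horizontal bonds of $V_2$, the quoted values are understood to include the factor ${\rm J}_0(K_0)$. All coefficients will be bounded by a power of $L$, so that (3) holds for sufficiently small $\delta$.

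Initially each $z_j$ holds $\nu_j$ atoms, $z_1$ holds one extra atom, and each source site holds one atom. All other sites are empty.

## 5. Energy absorption by the divider

In this section a quantity is called *polynomial* if it is bounded by $L^C$ for large $\omega$, with an absolute exponent $C$. A cell holds fewer than $2L$ atoms, so all operators in (14) have polynomial norm.

Since $|{\rm J}_m(K_0)|\le(|K_0|/2)^{|m|}/|m|!$, dropping the harmonics $|m|>M$ from the hopping phases changes $H(t)$ by less than any power of $1/L$. This is negligible for polynomial times, and we drop them from now on.

### 5.1. Averaging with an error bound

We use second-order averaging in the following form.

**Lemma.** *Let $V_a(t)=\sum_\Omega V_{a,\Omega}e^{i\Omega t}$, $a=1,2$, be Hermitian trigonometric polynomials on a finite-dimensional space, and let $P$ be a projector with $V_{1,0}P=0$. Define*

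$$T_1(t)=-\sum_{\Omega\neq0}\Omega^{-1}V_{1,\Omega}P\,e^{i\Omega t}.$$

*Suppose that the constant term $\mathcal H$ of $V_1T_1+V_2P$ satisfies $\mathcal H=P\mathcal H$. Let $T_2$ be the solution of $i\dot T_2=V_1T_1+V_2P-\mathcal H$ without constant term, and let $\beta$ bound the norms of $V_1,V_2,T_1,T_2$ and $\mathcal H$. Then*

$$\mathcal H=PV_{2,0}P-\sum_{\Omega\neq0}\Omega^{-1}PV_{1,\Omega}^\dagger V_{1,\Omega}P , \tag{17}$$

*and for $0<\delta\le1$ the propagator $\mathcal U(t)$ of $\delta V_1+\delta^2V_2$ obeys*

$$\big\|\mathcal U(t)P-e^{-i\delta^2\mathcal Ht}P\big\|\le4\beta\delta+5\beta^2\delta^3t . \tag{18}$$

*Proof.* Eq. (17) follows from $V_{1,-\Omega}=V_{1,\Omega}^\dagger$. The function $\Psi(t)=(P+\delta T_1+\delta^2T_2)e^{-i\delta^2\mathcal Ht}P$ satisfies

$$i\dot\Psi-(\delta V_1+\delta^2V_2)\Psi=\big[\delta^3(T_1\mathcal H-V_1T_2-V_2T_1)+\delta^4(T_2\mathcal H-V_2T_2)\big]e^{-i\delta^2\mathcal Ht}P .$$

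The right-hand side has norm at most $5\beta^2\delta^3$. Duhamel's formula gives (18), the two end points contributing $2\beta\delta$ each. ∎

### 5.2. The effective Hamiltonian

Let $P$ project on the following states. Every $z_k$ holds $\nu_k$ atoms, except for one site $z_j$ which holds $\nu_j+1$; this configuration is denoted by $|j\rangle$. Each dimer and each wire site holds at most one atom, and the unused sites hold none. On this subspace

$$H_0={\rm const}-j\eta+\eta\,(N_B+N_{\rm dr}), \tag{19}$$

where $N_B$ counts the atoms in upper dimer levels and $N_{\rm dr}$ those in the drain.

We pass to the interaction picture with respect to $H_0$. A process which raises $H_0$ by $\Delta E$ and involves the $m$th harmonic then has the frequency $\Omega=\Delta E+m\omega$. Recall that $\omega$ is a multiple of $\eta$.

We first check the hypotheses of the Lemma, starting from a state in $P$.

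- One ring hop has $|\Omega|=\lambda+O(M^2)$. Two hops which both leave, or both enter, the staircase have $|\Omega|=2\lambda+O(M^2)$.
- Any other pair of ring hops removes an atom from some $z_k$ and adds one to some $z_l$. Modulo $\eta$, the energy of the staircase changes by $0$ if $k=l$ or $k=j$, by $2U$ if $l=j\neq k$, and by $U$ otherwise. The energy of the dimers changes by $0$ modulo $\eta$, unless a dimer ends up doubly occupied. In that case it changes by $U$ or $E_\pm$.
- The operator $V_2$ can lead out of $P$ only by doubly occupying a wire site or a dimer.

Hence every process which leaves $P$ either has a frequency of order $\lambda$, or one congruent modulo $\eta$ to a number in (13). Processes within $P$ have frequencies in $\eta\mathbb Z$. It follows that $\mathcal H=P\mathcal H$ and that all nonzero frequencies are bounded away from zero. Since polynomially many frequencies occur, $\beta$ is polynomial.

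We now evaluate the sum in (17). We write $b=b_u$ for the dimer site on the ring, and $f_m,f'_m$ for the Fourier coefficients of the phases of the two hops involved. There are three cases.

*(a) The two bonds have no site in common.* The hops commute, and the two orderings, with denominators $\Omega$ and $-\Omega$, cancel.

*(b) Two different bonds meet at $u_j$.* The only resonant process, apart from its inverse, moves the extra atom from $z_j$ to $z_{j+1}$ and lifts dimer $j$ from $A$ to $B$. The total harmonic is $\bar m_j=0$ for $j<M$, and $\bar m_M=-1$. Adding the two orderings gives the amplitude

$$g_j=a_ja_j'\sqrt{(\nu_j+1)(\nu_{j+1}+1)}\,\sum_mf_mf'_{\bar m_j-m}\,R(\lambda_j-m\omega),$$

$$R(E)=\langle B|\,b\,(E+E_A-h)^{-1}b^\dagger|A\rangle-\frac{\langle B|b^\dagger b|A\rangle}{E-E_B}. \tag{20}$$

We expand $R$ in powers of $1/E$. The coefficient of $1/E$ is $\langle B|[b,b^\dagger]|A\rangle=0$. For the next one we use

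$$[h,b^\dagger]=Ub^\dagger b^\dagger b-\tfrac\eta2b_w^\dagger,\qquad\langle B|b^\dagger b|A\rangle=-\tfrac12,\qquad\langle B|b\,b_w^\dagger|A\rangle=\tfrac12 .$$

The coefficient of $1/E^2$ therefore is

$$\langle B|b\,[h,b^\dagger]|A\rangle-E_B\langle B|b^\dagger b|A\rangle=\Big(-U-\frac\eta4\Big)+\frac\eta4=-U .$$

Thus $R(E)=-U/E^2+O(E^{-3})$, so the process owes its existence to the interaction.

Up to the negligible truncation, $\sum_mf_mf'_{\bar m_j-m}$ is the Fourier coefficient of the product of the two phases, which equals $F_j$. Moreover, $\sum_m|f_mf'_{\bar m_j-m}|\le1$ and $\lambda_j-m\omega=\lambda\,[1+O(M^{-2})]$. We obtain the real amplitude

$$g_j=-\xi_j+O(M^{-2}). \tag{21}$$

*(c) The two bonds coincide, or meet at $z_k$.* Resonance requires that the staircase remain unchanged and that each atom in the bus keep its level, $A$ or $B$. Let $n$ be the occupation of $z_k$, and put $E=Un+\epsilon_k-m\omega$.

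A single bond with hopping element $a$, whose dimer is in the state $\sigma\in\{{\rm vac},A,B\}$, contributes $a^2|f_m|^2$ times

$$n\,\langle\sigma|\,b\,(E-U+E_\sigma-h)^{-1}b^\dagger|\sigma\rangle-\frac{(n+1)\langle\sigma|b^\dagger b|\sigma\rangle}{E-E_\sigma}. \tag{22}$$

Two different bonds move an atom in the level $\sigma$ from one dimer to the other. The amplitude is $\frac12aa'f_mf'_{-m}$ times

$$\frac n{E-U-E_\sigma}-\frac{n+1}{E-E_\sigma}. \tag{23}$$

The values of (22) for $\sigma={\rm vac}$ add up to a polynomially bounded function of the position $j$ of the extra atom. We cancel it, up to a constant, with the potentials on the $z_j$ contained in $V_2$.

After subtraction of its vacuum value, (22) has the form $n\,r_2(E)+r_1(E)$, where $r_i=O(E^{-i})$ are rational functions with bounded poles. Here the commutator $[b,b^\dagger]=1$ again removes the leading term. Expression (23) has the same form. Both are therefore $O(\lambda^{-1})$, and they change by $O(\lambda^{-2})$ when $n$ increases by one.

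Since $a^2=O(\lambda)$, case (c) leaves a one-body operator $\Gamma$ on the bus which preserves the levels. It has at most three entries per row, each of size $O(1)$. It differs by $O(M^{-4})$ from the operator $\Gamma^0$ obtained by setting $n=\nu_k$ everywhere.

It remains to add $PV_{2,0}P$. The bus bonds give the hopping element $M^4$ for both levels. We shift the level $\sigma$ of each dimer by $\mu_\sigma$, plus $M^4$ times the number of its bus neighbors. The wire bonds give a term $\kappa W$, in which the source exchanges atoms only with level $A$, and the drain only with level $B$. Up to a constant,

$$\mathcal H=\mathcal H_{\rm div}+\kappa W,$$

$$\mathcal H_{\rm div}=M^4\mathcal L+\Gamma+\mu_AN_A+\mu_BN_B+\sum_jg_j\big(|j+1\rangle\langle j|\,B_j^\dagger A_j+{\rm h.c.}\big). \tag{24}$$

Here $\mathcal L$ is the graph Laplacian of the bus, second-quantized for both levels and restricted to at most one atom per dimer. Its one-particle ground states are the uniform modes $\Phi_A$ and $\Phi_B$, and its one-particle gap is at least $c/M^2$. We choose

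$$\mu_\sigma=1/M'-\langle\Phi_\sigma|\Gamma^0|\Phi_\sigma\rangle .$$

### 5.3. The bus acts as a single site

With an empty bus, all states $|j\rangle$ have zero energy under $\mathcal H_{\rm div}$.

With one atom in the bus, $\mathcal H_{\rm div}$ splits into $M$ blocks. The $j$th block is spanned by $|j\rangle$ with an $A$-atom and by $|j+1\rangle$ with a $B$-atom. Its compression to the two states $|j\rangle\Phi_A$ and $|j+1\rangle\Phi_B$ is

$$\frac1{M'}\begin{pmatrix}1&-\xi_j\\-\xi_j&1\end{pmatrix}+O(M^{-3}).$$

The other modes lie above $cM^2$ and are coupled to these two with strength $O(1)$. Eliminating them by a Schur complement changes the matrix by $O(M^{-2})$. The two lowest eigenvalues of the block therefore are $(1\mp\xi_j)/M'+O(M^{-2})$, uniformly in $\xi\in[\frac12,2]^M$.

Let $\mathcal E_j(\xi)$ be the lowest one. The continuous map

$$\xi_j\mapsto\xi_j+M'\mathcal E_j(\xi)=1+O(1/M)$$

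sends the cube $[\frac12,2]^M$ into itself. By Brouwer's theorem it has a fixed point, which we adopt. Then $\mathcal E_j=0$ **exactly**, for all $j$, and the next eigenvalue is at least $c/M$.

The zero mode of the $j$th block is

$$|\chi_j\rangle=\big(|j\rangle\Phi_A+|j+1\rangle\Phi_B\big)/\sqrt2+\dots$$

The correction has norm $O(M^{-1})$ within the span of the two uniform modes, and $O(M^{-2})$ outside it. Hence the amplitude of $\chi_j$ on any given dimer, in either level, equals

$$(2M')^{-1/2}\,[1+O(1/M)]. \tag{25}$$

With two atoms in the bus, we use $\mathcal L\ge(c/M^2)(2-N_\Phi)$, where $N_\Phi$ counts the atoms in the uniform modes. On configurations without doubly occupied dimers, the row sums of $N_\Phi$ are $[2+2(M'-2)]/M'$. Therefore $N_\Phi\le2-2/M'$, as in the bound of Tóth (1991). It follows that $\mathcal H_{\rm div}\ge cM-O(1)\ge1$ in this sector.

Let $\Pi$ project on the span of the empty-bus states $|j\rangle$ and the states $|\chi_j\rangle$, with arbitrary wire configurations. The operator $W$ leads from $\Pi$ only to states with at most two atoms in the bus. There, all eigenvalues of $\mathcal H_{\rm div}$ outside $\Pi$ are at least $c/M$.

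We can thus apply the Lemma a second time, in the interaction picture of $\mathcal H_{\rm div}$, with $V_1=0$, with $P$ replaced by $\Pi$, and with $\delta^2$ replaced by $\kappa$. On $\Pi$, the evolution generated by $\mathcal H$ during a time $\pi/\kappa$ agrees with that generated by $\kappa\Pi W\Pi$, up to a polynomial multiple of $\sqrt\kappa$.

### 5.4. Emptying the source

Under $\Pi W\Pi$, an atom entering from the source turns $|j\rangle$ into $|\chi_j\rangle$. An atom leaving for the drain turns $|\chi_j\rangle$ into $|j+1\rangle$. Hence $j\equiv1+N_{\rm dr}$ modulo $M$, and the accessible states are those of $L$ hard-core bosons on the chain $r=-L,\dots,L$.

By (25), and since $b_w^\dagger=(A^\dagger+B^\dagger)/\sqrt2$, the factor $2\sqrt{M'}$ on the two central links is compensated up to a relative error $O(1/M)$. Define

$$S^x=\sum_rt_r\big(b_{r+1}^\dagger b_r+{\rm h.c.}\big),\qquad S^y=-i\sum_rt_r\big(b_{r+1}^\dagger b_r-{\rm h.c.}\big),\qquad S^z=\sum_rr\,n_r .$$

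Then

$$\Pi W\Pi=-(S^x+\mathcal R).$$

The remainder $\mathcal R$ consists of hops on the two central bonds, with coefficients of size $O(L/M)$ which depend only on $N_{\rm dr}$.

The numbers (16) are the matrix elements of a spin $L$. By the Jordan-Wigner transformation, $S^x,S^y,S^z$ therefore obey the angular-momentum commutation relations. The operator $\mathcal R$ commutes with all terms of $S^y$ except those on the four central bonds, because the other terms act on different sites and conserve $N_{\rm dr}$. Consequently,

$$\|[\mathcal R,S^z]\|=O(L/M),\qquad\|[\mathcal R,S^y]\|=O(L^2/M).$$

In terms of the rescaled time $\theta=\kappa\delta^2t$, we have

$$\frac d{d\theta}\langle S^z\rangle=-\langle S^y\rangle+O(L/M),\qquad\frac d{d\theta}\langle S^y\rangle=\langle S^z\rangle+O(L^2/M).$$

Initially $S^z=-L(L+1)/2$. At $\theta=\pi$ we thus find

$$\langle S^z\rangle=L(L+1)/2-O(L^2/M).$$

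A configuration with $k$ atoms outside the drain has $S^z\le L(L+1)/2-k(k+1)/2$. Therefore $\langle k^2\rangle=O(L^2/M)$, and

$$\langle N_{\rm dr}\rangle\ge L\,\big[1-O(M^{-1/2})\big]. \tag{26}$$

### 5.5. The energy balance

We now fix the two small parameters. First we take $\kappa=L^{-C_1}$, so that the error made in Sec. 5.3 is below $L^{-3}$. At the time

$$t_*=\pi/(\kappa\delta^2),$$

the error (18) made in Sec. 5.2 is a polynomial multiple of $\delta/\kappa$. We take $\delta$ between $L^{-C_2}$ and $2L^{-C_2}$, with $C_2$ so large that this error is also below $L^{-3}$, and that the one-body operator $H_{\rm eff}-H_0$ has norm at most $N/L$. Within this range we choose $\delta$ such that $t_*$ is a multiple of the driving period. The exponents $C_1$ and $C_2$ are absolute, so that $t_*\le\omega^{C_*p}$.

The operator $H_0$ is unaffected by the first interaction picture, and its norm within a cell is $O(L^2)$. By (19) and (26), each cell gains at least the energy

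$$\eta L\,\big[1-O(M^{-1/2})\big]-\omega-O(1).$$

Dividing by $6(L+M+1)$ proves the third assertion of Theorem 2, with $e_*=\eta_0/7$.

For the first assertion, the initial state of a cell satisfies

$$\sum_x(1+n_x)^p\le6(L+M+1)+2^pL+M(M^4+3)^p .$$

The last term is below $2L$ for large $M$, so that $m_p\le1+(2^p+2)/6\le2^p$.

For the second assertion, $H_0+\eta N/2$ is bounded below by $-MU/2$ per cell, for any distribution of the atoms. Its initial expectation value is $O(M^9)$ per cell. The excess energy per site is therefore $O(M^9/L)=O(\omega^{8-4p})$, which is $O(\omega^{-p})$ for $p\ge3$. This completes the proof of Theorem 2.

The dynamical estimates require only $M^{13}\le L\le e^M$. In particular, we may take $L=\lceil\exp(2M^{4s})\rceil$ with $0<s<1/4$. The spatial average of $\exp(n_x^s)$ is then bounded, while $t_*\le\exp(C\omega^{4s})$. Hence even stretched-exponential tails of the initial occupations do not restore the bound (1).

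## 6. Conclusions

The mean-energy constraint of Arimondo et al. (2012) is a valid conservation law of the shaken Bose-Hubbard model for algebraically long times. It requires neither thermal equilibrium nor a cutoff, and it holds uniformly in the lattice size. At weak interaction it protects the Bose-Einstein distribution of the Floquet-state occupation numbers, and the peak at the state of lowest mean energy.

Unlike its counterpart for spins and fermions, this law cannot be extended to exponentially long times. A vanishing fraction of heavily occupied sites can split the quanta of the drive and heat a gas which starts almost in its ground state. An exponential lifetime for bosons must therefore rest on more than bounded couplings, a low energy, and any fixed number of bounded moments.

Several questions remain open. The two exponents in (6) do not match, and Theorem 2 does not cover strictly one-dimensional chains. Its lattice is inhomogeneous and tuned to the driving frequency. It establishes a limit for general theorems rather than an experimental proposal, and it does not contradict the slow heating observed for thermal states in regular lattices. Finally, Sec. 3.3 shows that the proposed equilibrium persists, but not that a gas prepared far from it relaxes to it.
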